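# Squark flavour mixing and the Higgs mass: limits that survive all cancellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper limits from the Higgs mass on the chirality-flipping, flavour-violating up-squark parameters of the Minimal Supersymmetric Standard Model. They hold when all other trilinear couplings and phases are free. For arbitrary soft mass matrices we prove a closed-form one-loop limit on every off-diagonal trilinear coupling. For degenerate soft masses we determine the allowed range of the couplings involving a stop exactly. We also compute the two-loop threshold correction to the Higgs quartic coupling for a general up-squark flavour structure, and use it to extend the exact limit to two loops. Benchmark textures that reach the limits are given.

## 1 Introduction

With no superpartner observed at the LHC, the Higgs mass is one of the few quantitative probes of the squark sector of the Minimal Supersymmetric Standard Model (MSSM). It is mostly studied under the assumption of minimal flavour violation. Nothing forces the soft terms to be aligned with the Yukawa couplings, however, and a mechanism that generates one off-diagonal entry will usually generate several.

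De Causmaecker et al. [1] therefore varied seven flavour-violating parameters together in a Markov chain scan. They found that the Higgs mass is the main constraint on left-right stop–scharm mixing, with $|\delta^u_{LR}|\lesssim0.15$ and $|\delta^u_{RL}|\lesssim0.2$. These ranges describe posterior distributions. They depend on the priors and do not exclude larger values in narrow regions where contributions cancel. Flavour mixing was also neglected in the two-loop Higgs mass.

The one-loop effect has been studied numerically in Refs. [2, 3]. The closest analytic work is that of Brignole [4], who gave the threshold correction for diagonal soft masses and three trilinear entries, and located its extrema. The complete one-loop matching for general flavour is now known [5]. At two loops, Goodsell, Nickel and Staub [6] found numerically that flavour effects can reach several GeV, whereas the analytic threshold corrections [7–9] involve only the third generation.

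We replace the posterior ranges by inequalities and remove the two-loop approximation. To our knowledge, the following results are new:

- a limit on each off-diagonal trilinear coupling for arbitrary left-left and right-right mixing, eq. (4.2);
- the exact maximum of the threshold correction at fixed flavour violation for degenerate soft masses, eq. (4.7), and its two-loop correction, eqs. (4.10) and (4.11);
- the analytic two-loop threshold correction for arbitrary up-squark flavour structure, eq. (3.9).

Section 2 fixes the notation and Section 3 contains the matching calculation. The limits are proved in Section 4, benchmark textures follow in Section 5, and we conclude in Section 6.

## 2 The up-type squark sector with arbitrary mixing

Let $h$ be the neutral component of the light Higgs doublet, with expectation value $v=174$ GeV. We define
$$A=V_{\rm CKM}M^2_{\tilde Q}V_{\rm CKM}^\dagger,\quad B=M^2_{\tilde U},\quad Y=Y_u\sin\beta,\quad X=T_u\sin\beta-\mu^*Y_u\cos\beta .$$
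The matrices $A$ and $B$ are positive definite and $X$ is an arbitrary complex matrix. Rows of $X$ and $Y$ carry right-handed indices. Without electroweak $D$-terms, the squared mass matrix in the basis $(\tilde u_L,\tilde u_R)$ is
$$\mathcal M=\begin{pmatrix}A&0\\0&B\end{pmatrix}+h\mathcal X+h^2\mathcal N^2,\qquad \mathcal X=\begin{pmatrix}0&X^\dagger\\X&0\end{pmatrix},\quad \mathcal N=\begin{pmatrix}0&Y^\dagger\\Y&0\end{pmatrix}.\tag{2.1}$$
We write $Y_L=Y^\dagger Y$ and $Y_R=YY^\dagger$. Each off-diagonal entry is normalised by the masses of the two states it connects,
$$\delta_{ij}=\frac{vX_{ij}}{\sqrt{A_{jj}B_{ii}}}.\tag{2.2}$$
Thus $\delta_{32}$ describes the $\tilde c_L$–$\tilde t_R$ mixing called $\delta^u_{LR}$ in Ref. [1], and $\delta_{23}$ corresponds to $\delta^u_{RL}$.

We integrate out the superpartners and the heavy doublet at a scale $Q$ and neglect powers of $v^2$ over the heavy masses squared. MSSM parameters are in the $\overline{\rm DR}'$ scheme, and the gluino mass $M_3$ is made positive by a phase rotation. The low-energy potential contains $\lambda|H|^4/2$, and $\kappa=1/(16\pi^2)$.

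## 3 Setup and Higgs-mass constraint

### 3.1 One-loop matching

The squark contribution to the potential is $3\kappa\int_0^\infty s\,ds\,{\rm Tr}\ln(s+\mathcal M)$. Here we keep only the top Yukawa coupling, $Y=y\,e_3e_3^\dagger$, and set $m_t=yv$. Introduce
$$Z=\tfrac1y(s+B)^{-1/2}X(s+A)^{-1/2},\qquad N=\sqrt{{\rm Tr}(Z^\dagger Z)^2},$$
$$p=[(s+A)^{-1}]_{33},\qquad r=[(s+B)^{-1}]_{33},$$
and the unit vectors $a=(s+A)^{-1/2}e_3/\sqrt p$ and $b=(s+B)^{-1/2}e_3/\sqrt r$. Expanding the logarithm to order $h^4$ gives $\Delta\lambda^{(1)}=3\kappa y^4(\ell+D)$, with
$$D=\int_0^\infty s\,ds\,\big[2p|Za|^2+2r|Z^\dagger b|^2-N^2\big],\tag{3.1}$$
$$\ell=\ln\frac{A_{33}B_{33}}{Q^4}-\int_0^\infty s\,ds\Big[p^2+r^2-\frac1{(s+A_{33})^2}-\frac1{(s+B_{33})^2}\Big].\tag{3.2}$$

The quantity $1/p$ is the minimum of $\psi^\dagger(s+A)\psi$ over vectors with $\psi_3=1$. Hence
$$\frac1{s+A_{33}}\le p\le\frac1{s+1/(A^{-1})_{33}},\tag{3.3}$$
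and likewise for $r$. In particular $\ell\le\ln(A_{33}B_{33}/Q^4)$.

The measured Higgs mass fixes the running coupling $\lambda(Q)$. Let $\lambda_0$ collect the tree-level term and the remaining one-loop corrections that do not depend on $X$. The constraint is then
$$D\ \ge\ d\equiv\frac{\lambda(Q)-\lambda_0}{3\kappa y^4}-\ln\frac{A_{33}B_{33}}{Q^4}.\tag{3.4}$$

The omitted $X$-dependent electroweak terms cannot weaken this inequality for $\tan\beta>1$. The $D$-terms add negative multiples of $h^2$ to both diagonal blocks of $\mathcal M$, which lowers the terms quadratic in $X$. Wave-function renormalisation lowers the tree-level term.

We treat $d$ as an input. For orientation, a degenerate spectrum with $\tan\beta=20$ needs maximal stop mixing ($d\simeq6$) near 2 TeV and no mixing ($d\simeq0$) near 20 TeV [8].

### 3.2 Two-loop matching

We now allow a general matrix $Y$. We set to zero the electroweak gauge couplings and the down-type and lepton Yukawa and trilinear couplings. The matching method and the definition of $\beta$ follow Refs. [7, 9].

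Our starting point is Martin's two-loop potential for a general theory [10]. It is built from $J(x)=x[\ln(x/Q^2)-1]$ and the symmetric vacuum integral $I(x,x',x'')$, eq. (2.19) of that paper. The diagrams contribute as follows.

- A sunset of three complex scalars with coupling $c$ gives $-|c|^2I$.
- A quartic vertex gives a product of two $J$ functions.
- A Yukawa coupling $c$ between a complex scalar and two Weyl fermions, with squared masses $x,g,t$, gives $|c|^2F$, where
$$F(x,g,t)=J(g)J(t)-J(x)J(g)-J(x)J(t)+(g+t-x)I(x,g,t).$$
- Two fermion mass insertions give the loop function $2I$.
- Gluon exchange on a squark gives $4g_s^2\phi(x)$, with $\phi=x^2(-\frac32L^2+7L-\frac{19}2)$ and $L=\ln(x/Q^2)$.

We need $I$ for a small squared quark mass $t$. Write $J_x=J(x)$. The integral obeys [11]
$$\begin{aligned}(t^2+x^2+g^2-2tx-2tg-2xg)\,\partial_tI={}&(t-x-g)(I-J_t-J_x-J_g+t+x+g)-2J_xJ_g\\&+\big[(t-x+g)J_x+(t+x-g)J_g\big]J_t/t .\end{aligned}$$
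Insert $I=I_0+tI_1+t^2I_2+J_t(K_0+tK_1)+\dots$, where $I_0=I(x,g,0)$. With $\sigma=x+g$, comparing coefficients gives
$$\begin{aligned}&K_0=\frac{J_g-J_x}{x-g},\qquad K_1=\frac{x^2-g^2-2xg\ln(x/g)}{2(x-g)^3},\\&(x-g)^2I_1=-\sigma I_0-2J_xJ_g+2xJ_x+2gJ_g-\sigma^2,\\&2(x-g)^2I_2=I_0+\sigma I_1+\tfrac32(\sigma K_0-J_x-J_g)-\tfrac12\sigma .\end{aligned}\tag{3.5}$$
The part of $F$ free of $J_t$ is $F_0+tF_1+t^2F_2$, with
$$F_0=(g-x)I_0-J_xJ_g,\qquad F_1=I_0+(g-x)I_1,\qquad F_2=I_1+(g-x)I_2 .$$

The terms containing $J_t$ do not contribute to the threshold. A shift of the squared quark masses changes the one-loop quark potential by $-6\kappa\sum_iJ(t_i)\,\delta t_i$. Through order $h^4$, every $J_t$ term in a diagram with a heavy particle has precisely this form, a constant times $h^2J(t_i)$. Indeed, the terms of order $h^0J_t$ cancel by the expression for $K_0$, and those of order $hJ_t$ have vanishing trace. The $J_t$ terms are therefore the one-loop matching of the Yukawa couplings.

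Diagrams with only light particles are common to both theories. The exception is the scheme difference $-16\kappa^2g_s^2\,tJ_t$ of the quark–gluon diagrams, which is again a mass shift. We may thus discard the light diagrams and set $J_t=0$ in the others.

What remains is $3\kappa^2(\frac43g_s^2W_s+W_F+W_{\tilde H}+W_H+W_A)$. Let $\mathcal J=J(\mathcal M)$ and $\Gamma={\rm diag}(1,-1)$ in left-right space. The gluon, colour $D$-term and gluino diagrams give, with $g=M_3^2$,
$$\begin{aligned}W_s={}&{\rm Tr}\,\phi(\mathcal M)+\tfrac12{\rm Tr}(\Gamma\mathcal J\Gamma\mathcal J)+2\sum_{n=0}^2h^{2n}{\rm Tr}[\mathcal N^{2n}F_n(\mathcal M)]\\&-4M_3\sum_{n=0}^1h^{2n+1}{\rm Tr}[\mathcal N^{2n+1}I_n(\mathcal M)].\end{aligned}\tag{3.6}$$
For one flavour this is the $J_t$-free part of eq. (28) of Ref. [7].

The quartic interaction $|\tilde u_R^\dagger Y_u\tilde Q|^2$ and the higgsino diagrams give, with $g=|\mu|^2$,
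$$\begin{aligned}\sin^2\!\beta\;W_F={}&3|{\rm Tr}\,Y\mathcal J_{LR}|^2+{\rm Tr}\big[Y(\mathcal J_{LL}+J(A))Y^\dagger\mathcal J_{RR}\big],\\ \sin^2\!\beta\;W_{\tilde H}={}&\sum_{n=0}^2h^{2n}\Big({\rm Tr}[\mathcal N^{2n+2}F_n(\mathcal M)]+{\rm Tr}[Y_L^{n+1}F_n(A)]\Big)+{\rm Tr}[Y_RF_0(\mathcal M)_{RR}].\end{aligned}\tag{3.7}$$
The terms with argument $A$ come from the left-handed down-type squarks.

For the light and heavy Higgs doublets, define respectively
$$(X_\alpha,c_\alpha,m_\alpha^2)=(X,\,1,\,0),\qquad(T_u\cos\beta+\mu^*Y_u\sin\beta,\ \cot\beta,\ m_A^2).$$
Their neutral and charged cubic couplings to the squarks are
$$C_\alpha=\begin{pmatrix}hc_\alpha Y_L&0\\X_\alpha&hc_\alpha Y_R\end{pmatrix},\qquad E_\alpha=\begin{pmatrix}hc_\alpha Y_L\\X_\alpha\end{pmatrix}.$$
In the eigenbases of $\mathcal M$ and $A$, with eigenvalues $\mathcal M_i$ and $A_k$,
$$\begin{aligned}W_H={}&-\sum_\alpha\Big[\sum_{i,j}|C_{\alpha,ij}|^2I(\mathcal M_i,\mathcal M_j,m_\alpha^2)+\sum_{i,k}|E_{\alpha,ik}|^2I(\mathcal M_i,A_k,m_\alpha^2)\Big],\\W_A={}&\cot^2\!\beta\,\Big[J(m_A^2)\,{\rm Tr}(Y_L\mathcal J_{LL}+2Y_R\mathcal J_{RR})+h^4\,{\rm Tr}\,Y_L^3\,\big(\tfrac32L_A^2+\tfrac72L_A-\tfrac74+\tfrac{\pi^2}2\big)\Big],\end{aligned}\tag{3.8}$$
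where $L_A=\ln(m_A^2/Q^2)$. The last term is the $J_t$-free part of $F(m_A^2,t,t)+F(m_A^2,0,t)$, obtained by applying eq. (3.5) to each quark mass.

Finally, squark loops multiply the Higgs kinetic term by $1+\delta Z$, with $\delta Z=3\kappa\sum_{ik}|X_{ik}|^2K_1(B_i,A_k)$ in the eigenbases of $A$ and $B$. With $\Delta\lambda^{(1)}$ expressed through MSSM couplings, we obtain
$$\boxed{\ \Delta\lambda^{(2)}=6\kappa^2\Big[\tfrac43g_s^2W_s+W_F+W_{\tilde H}+W_H+W_A\Big]_{h^4}-2\,\delta Z\,\Delta\lambda^{(1)}.\ }\tag{3.9}$$

The coefficient of $h^4$ is a finite sum. With $U=h\mathcal X+h^2\mathcal N^2$, and in the eigenbasis at $h=0$, the flavour expansion theorem [12] reads
$$f(\mathcal M)_{ij}=\delta_{ij}f(m_i^2)+U_{ij}f[m_i^2,m_j^2]+\sum_kU_{ik}U_{kj}f[m_i^2,m_k^2,m_j^2]+\dots$$
Square brackets denote divided differences, and at most four insertions are needed. In $W_H$ the rule applies to each squark argument. No expansion in the flavour violation of $A$ or $B$ is made.

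The matrix ordering can be checked for $\tan\beta\to\infty$ and $\mu=0$. Differentiate the potential with respect to $\ln Q^2$ before removing the $J_t$ terms, and collect the terms linear in $\mathcal J$. Scale invariance then requires
$$\begin{aligned}\kappa^{-1}dA/d\ln Q^2&=Y^\dagger BY+X^\dagger X+\tfrac12\{Y_L,A\},\\ \kappa^{-1}dB/d\ln Q^2&=2YAY^\dagger+2XX^\dagger+\{Y_R,B\},\\ \kappa^{-1}d(hX)/d\ln Q^2&=h\big[3Y\,{\rm Tr}(Y^\dagger X)+\tfrac52XY_L+2Y_RX\big].\end{aligned}$$
These are the Yukawa terms of the known renormalisation group equations [13].

### 3.3 Degenerate masses

Take $A=B=M^2$, $M_3=Q=M$ and only the top Yukawa coupling. In the Yukawa terms we also take $\tan\beta\to\infty$ and $\mu/M\to0$, so that the heavy doublet drops out. With $\hat X=X/(yM)$, define
$$L_n=[(\hat X^\dagger\hat X)^n]_{33},\quad R_n=[(\hat X\hat X^\dagger)^n]_{33},\quad T_n={\rm Tr}(\hat X^\dagger\hat X)^n,$$
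together with $\xi=\hat X_{33}$ and $\chi={\rm Re}(\hat X\hat X^\dagger\hat X)_{33}$. Equation (3.1) becomes
$$D=L_1+R_1-T_2/6 .\tag{3.10}$$

In units $M=1$ and with $x=1+u$, the required expansions are
$$J=-1+\tfrac{u^2}2-\tfrac{u^3}6+\tfrac{u^4}{12},\qquad \phi=-\tfrac{19}2-12u-\tfrac{u^2}2+\tfrac{5u^3}6-\tfrac{11u^4}{24},$$
$$I(1+u,1+w,0)=-5-\tfrac{u+w}2+uw-\tfrac{u^3+w^3}{12}-\tfrac{uw(u+w)}4+\tfrac{u^4+w^4}{18}+\tfrac{uw(u^2+w^2)}9+\tfrac{u^2w^2}{12}.$$
For the gluino ($g=1$),
$$I_1=\tfrac32+\tfrac u2,\quad F_0=-1+5u+u^2-\tfrac{u^3}6+\tfrac{u^4}6,\quad F_1=-5-2u-\tfrac{u^2}2,\quad F_2=\tfrac32 .$$
For the higgsino ($g=0$), the terms that contribute are
$$F_0\supset\tfrac{\pi^2}6u^2-\tfrac{u^3}6+\tfrac{u^4}8,\qquad F_1\supset-\tfrac{\pi^2}3u+0\cdot u^2,\qquad F_2=\tfrac{\pi^2}6-\tfrac14 .$$
Replacing $u$ by the matrix $U$ and taking the traces gives Table 1.

| $W_s/y^4$ | $1$ | ${\rm Re}\,\xi$ | $L_1+R_1$ | $\chi$ | $T_2$ |
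|---|---|---|---|---|---|
| gluon | −1 | 0 | 5/2 | 0 | −11/12 |
| $D$-term | −1 | 0 | 1/2 | 0 | 1/12 |
| gluino | 2 | −4 | −2 | 2/3 | 2/3 |

| $W/y^6$ | $1$ | $L_1$ | $R_1$ | $\lvert\xi\rvert^2$ | $L_2$ | $R_2$ | $L_1R_1$ | $T_3$ |
|---|---|---|---|---|---|---|---|---|
| $W_F$ | −3/2 | 1/3 | 2/3 | 1/2 | −1/12 | −1/6 | 1/4 | 0 |
| $W_{\tilde H}$ | $\pi^2/3-3/4$ | −1/3 | −2/3 | −1/2 | 1/8 | 1/4 | 0 | 0 |
| $W_H$ | 5/2 | −2 | −2 | −3 | 17/12 | 4/3 | 0 | −1/4 |

*Table 1. Coefficients of the flavour invariants at order $h^4$.*

Here $\delta Z=\kappa y^2T_1/2$. Combining it with the $J_t$ terms relates the MSSM coupling to the $\overline{\rm MS}$ Standard Model coupling, which we call $y$ from now on:
$$y_{\rm MSSM}=y\big[1-\tfrac43\kappa g_s^2(1-{\rm Re}\,\xi)+\kappa y^2(\tfrac38+\tfrac14T_1)\big].$$
Substituting this into the one-loop term at fixed $X$ gives $\Delta\lambda=3\kappa y^4(D+\kappa g_s^2D_s+\kappa y^2D_y)$, where
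$$\begin{aligned}D_s={}&\tfrac83\big[(L_1+R_1-4)\,{\rm Re}\,\xi+\tfrac23\chi-\tfrac16T_2\big],\\D_y={}&\tfrac12+\tfrac{2\pi^2}3-\big(\tfrac{13}4+\tfrac12T_1\big)(L_1+R_1)-6|\xi|^2+\tfrac{35}{12}L_2+\tfrac{17}6R_2\\&+\tfrac12L_1R_1+\tfrac16T_1T_2-\tfrac12T_3 .\end{aligned}\tag{3.11}$$

As a check, set $X=y_{\rm MSSM}Mx_t\,e_3e_3^\dagger$ and re-expand. The strong correction becomes
$$\frac{g_s^2y^4}{96\pi^4}\Big(-12x_t-6x_t^2+14x_t^3+\tfrac12x_t^4-x_t^5\Big),$$
which is the flavour-conserving result of Ref. [7].

## 4 Results and discussion

### 4.1 Arbitrary soft masses

Let $M^2$ be the largest eigenvalue of $A$ and $B$, and set
$$m^2=\min\big\{1/(A^{-1})_{33},\,1/(B^{-1})_{33}\big\},\qquad\rho=m^2/M^2\le1 .$$
If only the second and third generations mix, $m^2$ is the smaller of $A_{33}(1-|\delta_{LL}|^2)$ and $B_{33}(1-|\delta_{RR}|^2)$. Here $\delta_{LL}$ and $\delta_{RR}$ are the normalised $(2,3)$ entries of $A$ and $B$. Define
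$$\begin{aligned}k&=\frac4{1-\rho}-\frac73+\Big[\frac{4\rho}{(1-\rho)^2}-\frac{2(1+\rho)}{3(1-\rho)}\Big]\ln\rho,\\ C_{ij}&=\int_0^\infty\frac{s\,ds}{(s+m^2)(s+A_{jj})(s+B_{ii})}.\end{aligned}\tag{4.1}$$
The factor $k$ equals $1$, $1.51$ and $2.08$ for $\rho=1$, $\frac12$ and $\frac14$. The integral $C_{ij}$ is the second divided difference of $x\ln x$ at the three squared masses, and $2C_{ij}\ge1/M^2$.

**Result 1.** *For any $A$, $B$ and $X$ obeying the constraint (3.4), and every $(i,j)\ne(3,3)$,*
$$|\delta_{ij}|^2\le\frac{m_t^2\;k\,\Omega(d/k)}{2C_{ij}A_{jj}B_{ii}},\qquad\Omega(t)=\begin{cases}\sqrt{36-6t},&\frac92\le t\le6,\\[2pt]\frac{15}2-t,&\frac32\le t\le\frac92,\\[2pt]3+\sqrt{18-6t},&t\le\frac32 .\end{cases}\tag{4.2}$$
*The constraint has no solution for $d>6k$.*

**Proof.** The quantity $D$ is invariant under $X\to X^\dagger$, $A\leftrightarrow B$, so we may assume $j\neq3$. Consider the unit vectors
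$$u=\frac{(s+A)^{1/2}e_j}{\sqrt{s+A_{jj}}},\qquad w=\frac{(s+B)^{1/2}e_i}{\sqrt{s+B_{ii}}}.$$
Whatever the mixing in $A$ and $B$, we have $u^\dagger a\propto e_j^\dagger e_3=0$ and
$$|Zu|^2\ge|w^\dagger Zu|^2=\frac{|X_{ij}|^2}{y^2(s+A_{jj})(s+B_{ii})}.\tag{4.3}$$

Let $n$ be a unit eigenvector of $Z^\dagger Z$ with the largest eigenvalue, so that $|Z^\dagger b|^2\le|Zn|^2$. For any $\theta\ge0$, the Cauchy–Schwarz inequality for the trace gives
$$|Za|^2+|Z^\dagger b|^2+\theta|Zu|^2\le{\rm Tr}\big[Z^\dagger Z\,(aa^\dagger+nn^\dagger+\theta uu^\dagger)\big]\le\Lambda N,$$
where $\Lambda^2=2+\theta^2+2\max(1,\theta)$. We have used $|a^\dagger n|^2+|u^\dagger n|^2\le1$, which follows from $u\perp a$.

By eq. (3.3), $p$ and $r$ are at most $p_0=1/(s+m^2)$. With $\omega=2C_{ij}|X_{ij}|^2/y^2$, eqs. (3.1) and (4.3) therefore imply
$$D+\theta\omega\le\int_0^\infty s\,ds\,(2\Lambda p_0N-N^2).\tag{4.4}$$

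Completing the square at this point would give a divergent integral, so we first use a monotonicity property of $N$. We have
$$(s+M^2)Z=\frac1y\Big(\frac{s+M^2}{s+B}\Big)^{1/2}X\Big(\frac{s+M^2}{s+A}\Big)^{1/2}.$$
Raising $s$ multiplies this matrix on both sides by contractions, so its singular values cannot grow. Hence $\bar N(s)=(s+M^2)^2N(s)$ is non-increasing.

Let $\tau=(2M^2-s)/(s+M^2)^2$. Since $\int_0^\infty s\,\tau\,(s+M^2)^{-2}ds=0$,
$$\int_0^\infty s\,\tau N\,ds=\int_0^\infty\frac{s\,(2M^2-s)\,[\bar N(s)-\bar N(2M^2)]}{(s+M^2)^4}\,ds\ \ge0 .\tag{4.5}$$
We add $2\Lambda$ times this quantity to the right-hand side of eq. (4.4) and complete the square in $N$:
$$D+\theta\omega\le\Lambda^2\int_0^\infty s\,(p_0+\tau)^2ds=\tfrac32k\Lambda^2 .\tag{4.6}$$
The last integral is elementary, because $p_0+\tau=(1-\rho)/[(s+\rho)(s+1)]+3/(s+1)^2$ in units $M=1$.

Put $\bar\omega=\omega/k$ and use $D\ge d$. Choose $\theta=\bar\omega/3$ for $\bar\omega\le3$, $\theta=1$ for $3\le\bar\omega\le6$, and $\theta=\bar\omega/3-1$ for $\bar\omega\ge6$. Equation (4.6) then bounds $d/k$ by
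$$6-\frac{\bar\omega^2}6,\qquad\frac{15}2-\bar\omega,\qquad\frac32+\bar\omega-\frac{\bar\omega^2}6,$$
respectively. Together these form a continuous decreasing function of $\bar\omega$, whose inverse is $\Omega$. ∎

No choice of the other entries or phases of $X$ can evade this limit. The left-left and right-right mixings enter only through $m$ and $M$, and $k$ grows only logarithmically with their ratio.

At fixed mass ratios and fixed $d$, the limit on $\delta_{ij}$ falls inversely with the squark mass scale. A scan with flat priors in the $\delta$ parameters thus has less allowed volume at large masses. This is consistent with the preference for light first and second generation squarks seen in Ref. [1]. It is not an upper limit on those masses: without flavour violation, $D$ does not depend on them.

### 4.2 The exact limit for degenerate soft masses

Let $A=B=M^2$ and $z=|\hat X_{32}|$, so that $|\delta_{32}|=z\,m_t/M$. Let $\varphi=(1+\sqrt5)/2$.

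**Result 2.** *The maximum of $D$ over the other eight complex entries of $\hat X$ is*
$$D_{\max}(z)=\begin{cases}\frac32(3+4\eta-3\eta^2),\ \ \text{where } z^2=3\eta^2(\eta-1),&z^2\le3\varphi,\\[2pt]\frac32+z^2-\frac16z^4,&z^2\ge3\varphi .\end{cases}\tag{4.7}$$
*The constraint $D\ge d$ can be met if and only if $d\le6$ and $z\le z_{\max}$, where*
$$z_{\max}^2=\begin{cases}3\eta^2(\eta-1),\ \ \text{where } \eta=\frac13\big(2+\sqrt{13-2d}\,\big),&d\ge\frac32\varphi,\\[2pt]3+\sqrt{18-6d},&d\le\frac32\varphi .\end{cases}\tag{4.8}$$
*The same holds for $\hat X_{23}$, $\hat X_{31}$ and $\hat X_{13}$.*

**Proof.** The case $z=0$ follows by continuity, so let $z>0$. Put $\nu=\hat X^\dagger e_3/\sqrt3$. Then $\hat X^\dagger\hat X=3(\nu\nu^\dagger+P)$, where $P\ge0$ is the contribution of the first two rows of $\hat X$. With $G=\nu\nu^\dagger-e_3e_3^\dagger$, eq. (3.10) reads
$$\tfrac23D=1+2|\nu|^2-{\rm Tr}(P+G)^2 .$$

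Let $q=|\nu_1|^2+|\nu_2|^2\ge z^2/3$. The two non-zero eigenvalues of $G$ have sum $|\nu|^2-1$ and product $-q$. We call them $\eta>0$ and $-q/\eta$, so that $|\nu|^2=1+\eta-q/\eta$. The condition $|\nu_3|^2\ge0$ is equivalent to $\eta\ge q$.

In the eigenbasis of $G$ one sees that ${\rm Tr}(P+G)^2\ge\eta^2$. Equality holds only if $P$ cancels the negative part of $G$. This $P$ has rank one and can therefore be realised. It remains to maximise
$$\tfrac23D=3+2\eta-2q/\eta-\eta^2,\qquad\eta\ge q\ge z^2/3 .$$

The expression decreases with $q$, so $q=z^2/3$. It is strictly concave in $\eta$ and stationary at $q=\eta^2(\eta-1)$. This point satisfies $\eta\ge q$ exactly when $\eta(\eta-1)\le1$, that is, when $\eta\le\varphi$. Otherwise the maximum lies at $\eta=q$. This proves eq. (4.7).

The function $D_{\max}$ decreases with $z$, with $dD_{\max}/dz^2=-1/\eta$ on the first branch. Inverting it gives eq. (4.8). The other entries follow by transposition and by exchanging the first two generations. ∎

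If only $X_{33}$ and $X_{32}$ are varied, the formula of Ref. [4] gives $z^2\le6-d$ for $d\ge0$. Equation (4.8) shows that this limit is exceeded once the other entries are free. It also shows that Result 1 is attained for degenerate masses whenever $d\le3/2$.

### 4.3 Two-loop correction to the limit

The maximising matrices found above have $\hat X^\dagger\hat X=3(e_3e_3^\dagger+G_+)$, where $G_+$ is the positive part of $G$. On the first branch this gives
$$\begin{aligned}&|\xi|^2=3(1+\eta)(1+\eta-\eta^2),\qquad L_1=3(2+\eta-\eta^2),\qquad R_1=3(1+2\eta-\eta^2),\\&T_1=3(1+\eta),\qquad\Pi=9(\eta^2-1),\end{aligned}\tag{4.9}$$
where $\Pi$ is the product of the two non-zero eigenvalues of $\hat X^\dagger\hat X$. On the second branch, $\xi=0$, $L_1=3$, $R_1=z^2$, $T_1=3+z^2$ and $\Pi=3z^2$.

On both branches the Cayley–Hamilton theorem gives
$$L_2=T_1L_1-\Pi,\quad R_2=T_1R_1-\Pi,\quad T_2=T_1^2-2\Pi,\quad T_3=T_1^3-3T_1\Pi .$$
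Stationarity of $D$ with respect to $\hat X_{33}$ gives $\chi=6\,{\rm Re}\,\xi$. The only invariant left free is the phase of $\xi$, and $D_s$ is largest for $\xi\ge0$.

**Result 3.** *Under the assumptions of Section 3.3, the maximum of $D+\kappa g_s^2D_s+\kappa y^2D_y$ at fixed $z$ is $D_{\max}+\kappa g_s^2\sigma_s+\kappa y^2\sigma_y+o(\kappa)$. For $z^2\le3\varphi$,*
$$\begin{aligned}\sigma_s&=8(3+3\eta-2\eta^2)\sqrt{3(1+\eta)(1+\eta-\eta^2)}-4(3+2\eta-\eta^2),\\ \sigma_y&=38+\tfrac{2\pi^2}3+27\eta-\tfrac{45}4\eta^2-\tfrac{63}4\eta^3+\tfrac92\eta^4 .\end{aligned}\tag{4.10}$$
*For $z^2\ge3\varphi$,*
$$\sigma_s=-4-\tfrac49z^4,\qquad\sigma_y=\tfrac72+\tfrac{2\pi^2}3-\tfrac{13}4z^2+\tfrac{17}6z^4-\tfrac13z^6 .\tag{4.11}$$
*For $z=|\hat X_{23}|$, add $\frac34(\eta^2-1)$ to $\sigma_y$ on the first branch and $\frac1{12}(z^4-9)$ on the second.*

**Proof.** The sextic part of $D_y$ is $(T_1T_2-3T_3)/6$. It is non-positive by Chebyshev's sum inequality for three eigenvalues. All other two-loop terms have degree at most four. For small $\kappa$ the term $-T_2/6$ therefore confines the maximisers to a fixed compact set, and as $\kappa\to0$ they approach the one-loop maximisers.

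The first-order shift of the maximum is then the largest value of the perturbation on those maximisers. Inserting the invariants above into eq. (3.11) gives eqs. (4.10) and (4.11). Transposition exchanges $L_n$ and $R_n$, which shifts $D_y$ by $(R_2-L_2)/12$. ∎

Table 2 evaluates these formulas. In the two-loop column, $z_{\max}^2$ is corrected to first order, with the illustrative values $g_s^2=1.05$ and $y^2=0.7$.

| $d$ | $z$, with $X_{33},X_{32}$ only | $z_{\max}$, eq. (4.8) | $z$, eq. (4.2) | $z_{\max}$, two loops | two-loop limit on $\lvert\delta_{32}\rvert M$ |
|---|---|---|---|---|---|
| 4.5 | 1.22 | 1.33 | 1.73 | 1.53 | 0.22 TeV |
| 3 | 1.73 | 1.99 | 2.12 | 2.06 | 0.30 TeV |
| 1.5 | 2.12 | 2.45 | 2.45 | 2.44 | 0.36 TeV |
| 0 | 2.45 | 2.69 | 2.69 | 2.67 | 0.39 TeV |

*Table 2. Upper limits for degenerate soft masses.*

For $M=3$ TeV, any $d\ge3$ implies $|\delta_{32}|\le0.10$, and $d=4.5$ implies $|\delta_{32}|\le0.074$. These values lie below the posterior ranges of Ref. [1], which combine different masses, and they hold for every choice of the remaining entries of $X$. At $d=4.5$ the two-loop terms relax the limit by about 15%.

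## 5 Benchmark scenarios

The following textures realise or approach the one-loop limits. Rows are $(\tilde c_R,\tilde t_R)$, columns are $(\tilde c_L,\tilde t_L)$, and the first generation does not mix.

**Scenario I.** For degenerate masses, take
$$\hat X=\frac13\begin{pmatrix}-\sqrt5&\sqrt7\\4&\sqrt{35}\end{pmatrix}.$$
Then $L_1+R_1=31/3$ and $T_2=35$, so $D=9/2$ at $z=4/3$. This attains eq. (4.8). It needs $X_{22}\ne0$, so it lies outside the parameter space of Ref. [1].

**Scenario II.** For degenerate masses, take $\hat X_{32}=\sqrt6$ and $\hat X_{23}=\sqrt3$, with vanishing diagonal entries. This gives $D=3/2$ without any flavour-conserving stop mixing, and attains both eq. (4.2) and eq. (4.8).

**Scenario III.** Take $A=B=M^2\,{\rm diag}(1,1,\rho)$, with only $\hat X_{32}=z$ and $\hat X_{23}=z'$ non-zero. Equation (3.1) gives, in agreement with Ref. [4],
$$D=2f_1(z^2+z'^2)-f_2(z^4+z'^4),\qquad f_n=\int_0^\infty\frac{s\,ds}{(s+\rho)^2(s+1)^n}.$$
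With $z'^2=f_1/f_2$, the value $D=0$ is reached at $z^2=(1+\sqrt2)f_1/f_2$.

For $\rho=1/4$ this is $z^2=4.95$, while Result 1 gives $z^2\le6.65$ at $d=0$. The general limit on $z$ is thus within 16% of a value that is attained. As $\rho\to0$, $f_1$ and $f_2$ both behave as $\ln(1/\rho)$ and $k$ as $\frac23\ln(1/\rho)$. Both values of $z^2$ then tend to $1+\sqrt2$, so the one-loop inequality is also optimal in this limit.

These textures test the Higgs-mass limits only. Flavour observables and vacuum stability [14] impose further conditions, which can only reduce the allowed region.

## 6 Conclusion

We have shown that the Higgs mass limits every chirality-flipping, flavour-violating up-squark parameter, and that no cancellation among the squark parameters evades this limit. The limit is available in closed form for arbitrary soft mass matrices. For degenerate soft masses and couplings involving a stop, we have found the exact allowed range and its two-loop correction. The two-loop threshold correction (3.9) holds for any up-squark flavour structure and removes the need for a third-generation approximation.

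The limit for general masses is a one-loop statement and is not optimal for every spectrum. Large mass hierarchies would require a resummation of logarithms. We have not improved the constraints on $\delta_{LL}$, $\delta_{RR}$ or the down-type sector.
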